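\documentclass[a4paper,11pt,oneside]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\HK}{HK}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\nul}{null}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{An irrational constant in Monsky's class number formula,\\ with applications}
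\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p^{e_n}$ be the $p$-part of the class number of the $n$-th layer of a $\Z_p^d$-extension of a number field. In 1989 Monsky proved that $e_n=(m_0p^n+\ell_0n+\alpha)p^{(d-1)n}+O(np^{(d-2)n})$ for integers $m_0,\ell_0$ and a real number $\alpha$, and he left open whether $\alpha$ is always rational. We show that it is not: for every odd prime $p$ and every $d\geq4$, the value $\alpha=68+4/(3\sqrt5)$ occurs. The main step is an exact realization theorem. For every finitely generated $\F_p[y_1,\dots,y_d]$-module, there is a $\Z_p^d$-extension in which $e_n-1$ is the Hilbert--Kunz function of the module for all $n\geq0$. As applications, the sequence $e_n$ need not satisfy a linear recurrence, and the $p$-ranks of the class groups can have an irrational leading coefficient.
\end{abstract}

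\section{Introduction}

In \cite{CM}, Cuoco and Monsky extend Iwasawa's class number formula to several variables. Their setting is a Galois extension $F_\infty$ of a number field $F$ with group $\Gamma\cong\Z_p^d$. The \emph{$n$-th layer} $F_n$ is the fixed field of $\Gamma^{p^n}$. We write $A_n$ for the Sylow $p$-subgroup of its ideal class group, and define $e_n$ by $\#A_n=p^{e_n}$. The sharpest general estimate for $d\geq 2$ is due to Monsky \cite[Theorem 3.13]{Mo89}: there are integers $m_0,\ell_0$ and a real number $\alpha$ such that
\begin{equation}\label{eq:monsky}
 e_n=(m_0p^n+\ell_0n+\alpha)\,p^{(d-1)n}+O(np^{(d-2)n}).
\end{equation}
We call $\alpha$ \emph{Monsky's constant}. Monsky showed that it is rational when $d=2$, and left open whether it is rational in general. The counterpart of $\alpha$ is rational for function fields of characteristic $p$, by work of Wan \cite{Wan}, and for branched covers of links in integral homology spheres under a nonvanishing hypothesis, by work of Tateno and Ueki \cite{TU}. Both papers also survey the number field case.

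In this paper, we answer Monsky's question in the negative. For example, as we will see in Corollary \ref{cor:main}, for every odd $p$ there is a $\Z_p^4$-extension such that, for all $n\geq0$ and with $q:=p^n$,
\begin{equation}\label{eq:example}
 e_n=1+68q^3+8\sum_{j=0}^{q}\max\{0,\,5j(q-j)-q^2\}.
\end{equation}
The positive terms of the sum are those with $j/q$ between $(5-\sqrt5)/10$ and $(5+\sqrt5)/10$, and this makes $\alpha$ irrational.

Two things are needed for \eqref{eq:example}: a module with this growth, and a tower of number fields that realizes it. The second is the main difficulty. The Chebotarev density theorem lets us prescribe a presentation of the class group at one finite layer, but the primes chosen there also fix all the higher layers, in a way that we do not control. Since the rationality of a limit cannot be decided from finitely many terms, we need a presentation on which the uncontrolled terms have no effect at all.

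Our solution is related to three lines of earlier work.
\begin{itemize}
\item Noferini and Williams \cite{NW} find the Smith forms of circulant and related matrices defined by products of cyclotomic polynomials. In their key step \cite[Section 3.1.2]{NW}, the congruence $\Phi_{p^h}(1+x)\equiv x^{\varphi(p^h)}\bmod p$ and a degree graded basis bring the matrix to block triangular form. A block of full column rank modulo $p$ is then eliminated, so that information on leading terms yields an exact equivalence. We do not need their formulae, but Proposition \ref{prop:exact} uses a similar elimination for circulants in several variables, and it is what removes the uncontrolled terms.
\item Iwasawa \cite{Iw73} obtains large class groups in a $\Z_p$-extension by ramifying primes that split completely in it. Ozaki \cite{Oz} realizes every finite module as the Iwasawa module of a $\Z_p$-extension by a careful choice of auxiliary primes. We use both ideas, together with genus theory and a commutator argument of the kind found in \cite{Fr}.
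\item Cutkosky, H\`a, Srinivasan and Theodorescu \cite{CHST} use the ample cone of an abelian surface to produce irrational limits of lengths. Brenner \cite{Br} obtains an irrational Hilbert--Kunz multiplicity from the ample cone of a K3 surface, and Vraciu \cite{Vr} relates lengths of local cohomology modules to colengths by adjoining parameters. Theorem \ref{thm:surface} combines these ideas. To affect $\alpha$, an example must be supported on a hypersurface. Truong \cite{Tr} has recently found a hypersurface over $\F_2$ with transcendental multiplicity; our construction of towers requires odd $p$, so we give an independent example.
\end{itemize}

Throughout, $p$ is an odd prime and dimensions are taken over $\F_p$. We fix topological generators $\gamma_1,\dots,\gamma_d$ of $\Gamma$, and write
\[ x_i:=\gamma_i-1,\qquad \Omega:=\F_p[[\Gamma]]=\F_p[[x_1,\dots,x_d]],\qquad \Gamma_n:=\Gamma/\Gamma^{p^n},\qquad \Omega_n:=\F_p[\Gamma_n].\]
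The maximal ideal of $\Omega$ is $\m$. For $W\in\Omega^{b\times a}$, we denote by $\nul_n(W)$ the dimension of the kernel of $W:\Omega_n^a\to\Omega_n^b$. For a $b\times a$ matrix $M$ over a ring $R$, we set $\coker M:=R^{1\times a}/R^{1\times b}M$. The facts from class field theory that we use can be found in \cite[Chapters VI--VII]{Neu}.

Section \ref{sec:main} states the results. Theorem \ref{thm:realize} realizes arbitrary modules, Theorem \ref{thm:surface} provides the module behind \eqref{eq:example}, and Corollary \ref{cor:main} combines them. The two theorems are proved in Section \ref{sec:proof}. Section \ref{sec:applications} treats linear recurrences and $p$-ranks.

\section{Main results}\label{sec:main}

The \emph{Hilbert--Kunz function} \cite{Mo83a} of a finitely generated module $Y$ over $\F_p[y]:=\F_p[y_1,\dots,y_d]$ is
\[ \HK_Y(n):=\dim Y/(y_1^{p^n},\dots,y_d^{p^n})Y.\]
We begin with a standard observation: this function is the nullity of a block circulant matrix, and it does not depend on the choice of coordinates.

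\begin{lemma}\label{lem:coords}
Let $Y=\coker M$ for a matrix $M$ over $\F_p[y]$, and let $\tilde x_1,\dots,\tilde x_d\in\Omega$ satisfy $\tilde x_i\equiv x_i\bmod\m^2$. Then $\nul_n(M(\tilde x))=\HK_Y(n)$ for all $n\geq0$.
\end{lemma}
\begin{proof}
Let $q:=p^n$. Since $\gamma_i^q-1=x_i^q$, the kernel of $\Omega\to\Omega_n$ is generated by the $q$-th powers of the elements of $\m$. The $\tilde x_i$ form a regular system of parameters, so $y_i\mapsto\tilde x_i$ identifies $\F_p[y]/(y_1^q,\dots,y_d^q)$ with $\Omega_n$. The kernel of $M(\tilde x)$ is then $\Hom_{\Omega_n}(Y\otimes\Omega_n,\Omega_n)$. A group algebra is isomorphic to its dual, so this is the $\F_p$-dual of $Y\otimes\Omega_n$.
\end{proof}

\subsection{Class numbers with prescribed growth}

\begin{theorem}\label{thm:realize}
Let $p$ be an odd prime, let $d\geq1$, and let $Y$ be a finitely generated $\F_p[y_1,\dots,y_d]$-module. There is a $\Z_p^d$-extension of a number field such that, for every $n\geq0$,
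\[ A_n\cong(\Z/p\Z)^{1+\HK_Y(n)}.\]
Exactly one prime ramifies in this extension, and it is totally ramified.
\end{theorem}

No assumption is made on the singularities of $Y$. In particular, $Y$ need not be determined by a finite jet of its presentation matrix.

\subsection{An irrational value of Monsky's constant}

For a positive integer $q$, define
\[ \Sigma(q):=\sum_{j=0}^{q}\max\{0,\,5j(q-j)-q^2\}.\]

\begin{theorem}\label{thm:surface}
For every odd prime $p$, there is a finitely generated $\F_p[y_1,\dots,y_4]$-module $R$ such that $\HK_R(n)=68p^{3n}+8\Sigma(p^n)$ for all $n\geq0$.
\end{theorem}

The module $R$ is a section ring of the square of an elliptic curve. The answer to Monsky's question now follows quickly.

\begin{corollary}\label{cor:main}
For every odd prime $p$ and every $d\geq4$, there is a $\Z_p^d$-extension of a number field with
\[ e_n=1+p^{(d-4)n}\left(68p^{3n}+8\Sigma(p^n)\right)\qquad(n\geq0).\]
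Its invariants in \eqref{eq:monsky} are $m_0=\ell_0=0$ and
\[ \alpha=68+\frac{4}{3\sqrt5}\notin\Q.\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:realize} to $Y=R\otimes_{\F_p}\F_p[y_5,\dots,y_d]$. The number $q^{-3}\Sigma(q)$ is a Riemann sum of the Lipschitz function $\max\{0,5t(1-t)-1\}$ on $[0,1]$. The roots of $5t(1-t)-1$ are $1/\sqrt5$ apart, so the integral is $\frac56\cdot5^{-3/2}$. Hence $\Sigma(q)=q^3/(6\sqrt5)+O(q^2)$.
\end{proof}

\begin{example}
Take $p=3$ and $d=4$. Since $\Sigma(1)=0$, $\Sigma(3)=2$ and $\Sigma(9)=56$, we obtain $e_0=69$, $e_1=1853$ and $e_2=50021$. The ratios $e_n/27^n$ tend to $68.596\ldots$.
\end{example}

\begin{remark}
Our results do not decide whether $\alpha$ can be irrational when $d=3$ or when $p=2$.
\end{remark}

\section{Proofs of the main results}\label{sec:proof}

Theorem \ref{thm:realize} is proved in four steps. We first design a matrix whose nullities are unaffected by errors in its columns. We then build a tower with trivial $p$-class groups whose $p$-units form a free module. In this tower we find primes whose power residue symbols approximate the required columns, which produces the desired growth for ray class groups. Finally, an extension of degree $p$ turns the ray class groups into class groups. The proof of Theorem \ref{thm:surface} is independent of these steps.

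\subsection{Proof of Theorem \ref{thm:realize}}

\subsubsection{Exact nullities from approximate columns}\label{sec:design}

By Higman's trick \cite{Hig}, we may write $Y=\coker M$ with
\[ M=M_0+y_1M_1+\cdots+y_dM_d,\qquad M_i\in\F_p^{b\times a},\quad a\geq1.\]
Indeed, the degrees of the relations can be lowered by repeatedly adjoining a generator $e'$ and a relation $e'=y_ie$. Set $x_0:=1$, and define a set of $d+3$ \emph{labels} by
\[ \mathcal V:=\{(1,0),\,(0,1),\,(1,x_0),\,(1,x_1),\dots,(1,x_d)\}\subset\Omega^2.\]
Let $V_0:=(\F_p^a)^{d+1}$, with summands numbered $0,\dots,d$, and let $V:=V_0\oplus\F_p^{a+2}$. We form a list $\xi_1,\dots,\xi_N$ of nonzero vectors of $V_0$, each $\xi_j$ carrying a label $v(j)\in\mathcal V$. It consists of
\begin{itemize}
\item the standard basis of the $i$-th summand, with label $(1,x_i)$, for each $0\leq i\leq d$;
\item the columns of $\Delta:=[I_a\ \cdots\ I_a]^T$, with label $(1,0)$;
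\item the columns of a matrix $\Psi$ that form a basis of $\ker[M_0\ \cdots\ M_d]$, with label $(0,1)$.
\end{itemize}
Now regard $V$ as a multiplicative group, and define the elementary abelian $p$-groups
\[ Z_0:=V\times\langle s\rangle,\qquad Z:=Z_0\times\langle g_1\rangle\times\cdots\times\langle g_N\rangle,\]
where $s,g_1,\dots,g_N$ have order $p$. We will use the pairwise disjoint subsets
\[ S_j:=\{g_j\,\xi_j^{\,k}s^l:\ 0\leq k\leq1,\ 0\leq l\leq p-3\}\subset Z.\]
Let $J$ be the augmentation ideal of $\F_p[Z]$, and let $\mathcal A:=\F_p[Z]/J^{p-1}$.

\begin{lemma}\label{lem:graded}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The elements $z\Phi_p(\theta)$, with $z,\theta\in Z$ and $\theta\neq1$, span $J^{p-1}$.
\item The map $\iota:V\to\mathcal A$, $\iota(\xi):=(\xi-1)(s-1)^{p-3}$, is linear and injective, and $J\iota(V)=0$.
\item The elements $g_j(\xi_j-1)^k(s-1)^l$, where $1\leq j\leq N$, $0\leq k\leq1$, $0\leq l\leq p-3$ and $(k,l)\neq(1,p-3)$, are linearly independent in $\mathcal A/\iota(V)$.
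\end{enumerate}
\end{lemma}
\begin{proof}
For any basis $(z_i)$ of $Z$, the ring $\F_p[Z]$ is the polynomial ring in the $z_i-1$ modulo their $p$-th powers. Thus $J^{p-1}/J^p$ is the space of forms of degree $p-1$. As $(p-1)!$ is invertible, this space is spanned by powers of linear forms, that is, by the classes of the elements $(\theta-1)^{p-1}=\Phi_p(\theta)$. Nakayama's Lemma gives (i).

For (ii), note that $\xi\mapsto\xi-1$ is linear modulo $J^2$. If $\xi\neq1$, then $\xi,s$ are part of a basis of $Z$, and $\iota(\xi)$ is a monomial of degree $p-2$.

For (iii), let $J_0$ be the augmentation ideal of $\F_p[Z_0]$. Expand in monomials in $g_1-1,\dots,g_N-1$ and take the coefficient of $g_j-1$. This is a linear map $\mathcal A\to\F_p[Z_0]/J_0^{p-2}$. It kills $\iota(V)$ and the listed elements of index different from $j$. It sends those of index $j$ to distinct monomials of degree at most $p-3$ in $\xi_j-1$ and $s-1$, which are linearly independent.
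\end{proof}

Using (i), we fix a basis $(z_\beta\Phi_p(\theta_\beta))_\beta$ of $J^{p-1}$. Let $\mathbf f_1,\mathbf f_2$ be the standard basis of $\Omega[Z]^2$. We view $\Omega[Z]^2$ as a free $\Omega$-module, so that a finite list of its elements is a matrix over $\Omega$.

\begin{proposition}\label{prop:exact}
Let $w_{\beta,i}$, for $i=1,2$, and $w_v$, for $v\in\mathcal V$, be any elements of $\Omega[Z]^2$ such that
\[ \theta_\beta w_{\beta,i}=w_{\beta,i},\qquad w_{\beta,i}\equiv z_\beta\Phi_p(\theta_\beta)\mathbf f_i\bmod\m^2,\qquad w_v\equiv v\bmod\m^2.\]
Let $W$ be the matrix whose columns are the $w_{\beta,i}$ and the $zw_{v(j)}$, for $1\leq j\leq N$ and $z\in S_j$. Then
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the $\Omega$-span of the columns contains $J^{p-1}\Omega[Z]^2$;
\item some $\Omega$-linear surjection $\Omega[Z]^2\to\Omega^{a+2}$ vanishes on all the columns;
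\item $\nul_n(W)=\HK_Y(n)$ for all $n\geq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Columns that are linearly independent modulo $\m$ are part of an $\Omega$-basis of the ambient module. Deleting them and passing to the quotient by their span therefore does not change $\nul_n$. We call this \emph{eliminating} those columns.

Being fixed by $\theta_\beta$, the vector $w_{\beta,i}$ lies in $\Phi_p(\theta_\beta)\Omega[Z]^2$, and hence in the direct summand $J^{p-1}\Omega[Z]^2$. The $w_{\beta,i}$ form a basis of this summand modulo $\m$, so they form an $\Omega$-basis of it. This proves (i). After eliminating them, the ambient module is $(\Omega\otimes\mathcal A)^2$.

For each $j$, a unitriangular change of basis replaces the columns $zw_{v(j)}$, $z\in S_j$, by the degree graded columns
\begin{equation}\label{eq:gradedcols}
 g_j(\xi_j-1)^k(s-1)^l\,w_{v(j)},\qquad 0\leq k\leq1,\quad 0\leq l\leq p-3.
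\end{equation}
Let $\hat w_v\in\Omega^2$ be the image of $w_v$ under the augmentation $\Omega[Z]\to\Omega$. Because $J\iota(V)=0$, the column with $(k,l)=(1,p-3)$ is exactly
\begin{equation}\label{eq:topcols}
 \iota(\xi_j)\,\hat w_{v(j)}\in(\Omega\otimes\iota(V))^2.
\end{equation}
Every label is nonzero modulo $\m$. By Lemma \ref{lem:graded}(iii), the other columns in \eqref{eq:gradedcols}, together with a basis of $(\Omega\otimes\iota(V))^2$, are thus linearly independent modulo $\m$. We eliminate those columns. The module $(\Omega\otimes\iota(V))^2\cong V\otimes\Omega^2$ embeds as a direct summand of the quotient, and only the columns \eqref{eq:topcols} remain. They lie in $V_0\otimes\Omega^2$, which proves (ii).

We have $\hat w_v\equiv v\bmod\m^2$. Hence $\hat w_{(1,1)}=\lambda_1\hat w_{(1,0)}+\lambda_2\hat w_{(0,1)}$ with $\lambda_1\equiv\lambda_2\equiv1\bmod\m^2$. In the basis $\lambda_1\hat w_{(1,0)},\lambda_2\hat w_{(0,1)}$ of $\Omega^2$, and up to unit factors, the vectors $\hat w_v$ are $(1,0)$, $(0,1)$ and $(1,\tilde x_i)$, where $\tilde x_0=1$ and $\tilde x_i\equiv x_i\bmod\m^2$. Omitting zero rows, the remaining matrix is therefore equivalent to
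\[ \begin{bmatrix}I&\Delta&0\\ X&0&\Psi\end{bmatrix},\qquad X:=\bigoplus_{i=0}^d\tilde x_iI_a.\]
A vector $(u,u',u'')$ over $\Omega_n$ is in its kernel if and only if $u=-\Delta u'$ and $X\Delta u'=\Psi u''$. Given $u'$, such a $u''$ exists if and only if $[M_0\ \cdots\ M_d]X\Delta u'=M(\tilde x)u'=0$, and it is then unique. So $\nul_n(W)=\nul_n(M(\tilde x))$, and Lemma \ref{lem:coords} gives (iii).
\end{proof}

\subsubsection{A tower with free unit modules}

Let $\K:=\Q(\sqrt{-1})$ if $p\equiv3\bmod4$, and $\K:=\Q(\sqrt{-p})$ if $p\equiv1\bmod4$. The field $\K$ has one prime above $p$, and its completion there does not contain $\mu_p$. Its class number is less than $p$ by Dirichlet's formula. Since $2$ ramifies in $\K$, we have $\K\cap\Q(\mu_p)=\Q$.

Let $\M\subset\mathbb C$ be the maximal pro-$p$ extension of $\K$ unramified outside $p$. It is stable under complex conjugation, which we denote by $c$. We call the finite extensions of $\K$ inside $\M$ \emph{admissible}. A Galois $p$-extension of an admissible field that is unramified outside $p$ lies in $\M$. For admissible $L$, we define
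\[ U(L):=\O_L[1/p]^\times\otimes\F_p.\]
The next lemma collects standard facts; its first part goes back to Iwasawa \cite{Iw56}.

\begin{lemma}\label{lem:units}
Let $L$ be admissible.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $L$ has one prime $\p$ above $p$, which is totally ramified over $\K$. The class number of $L$ is prime to $p$, $\mu_p\not\subset L_\p$, and $[L(\mu_p):L]=p-1$.
\item If $L'$ is admissible and Galois over $L$ with group $P$, the norm $U(L')\to U(L)$ is onto. Any lift of a basis of $U(L)$ is an $\F_p[P]$-basis of $U(L')$, and the natural map $U(L)\to U(L')$ is injective.
\item The map $U(L)\to L_\p^\times\otimes\F_p$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
A proper closed subgroup of a pro-$p$ group lies in a normal subgroup of index $p$. Since $\K$ has no unramified cyclic extension of degree $p$, an inertia group above $p$ is all of $\Gal(\M/\K)$. The Hilbert $p$-class field of $L$ lies in $\M$, and so it equals $L$. The rest of (i) holds because $[L:\K]$ is a power of $p$. In particular, $\dim U(L)=[L:\K]$.

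For the surjectivity in (ii), we may assume $\#P=p$. The Herbrand quotient of $\O_{L'}[1/p]^\times$ is the product of the local degrees at $\p$ and at infinity, divided by $p$, so it is $1$. The group $H^1(P,\O_{L'}[1/p]^\times)$ embeds in the class group of $\O_L[1/p]$, and hence vanishes. So $\hat H^0$ vanishes too, as required. For general $P$, a $p$-th root in $L'$ of an element of $L$ is fixed by $P$, since $\mu_p\not\subset L'$. Thus $U(L)\to U(L')$ is injective. It follows that the map $\F_p[P]^{[L:\K]}\to U(L')$ defined by a lifted basis is injective on the socle. It is therefore injective, and bijective by dimension.

For (iii), we may enlarge $L$ so that it is Galois over $\K$. By (ii), $U(L)$ is then free of rank $1$, with socle spanned by the class of $p$. The element $p$ is not a $p$-th power in $\K_\p$. By the argument just given, it is not one in $L_\p$. The kernel is a submodule that does not meet the socle, so it is zero.
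\end{proof}

By Lemma \ref{lem:units}(i), the valuation at $\p$ induces a nonzero functional $\nu:U(L)\to\F_p$. It commutes with norms, and its kernel is $\O_L^\times\otimes\F_p$.

We now construct the tower. Let $\rho$ be a power of $p$ with $(\rho+1)/2\geq\max\{d+1,\dim Z\}$. Let $K$ be the subfield of degree $\rho$ over $\K$ in the anticyclotomic $\Z_p$-extension of $\K$, and let $K^+$ be its subfield fixed by $c$. As $K/\Q$ is dihedral, $K^+$ has exactly one real place. Both eigenspaces of $c$ on $\O_K^\times\otimes\Z_p$ thus have rank $(\rho-1)/2$. On the principal units of $K_\p$, both have rank $\rho$. By class field theory, both eigenspaces on $\Gal(\M/K)^{\mathrm{ab}}$ have rank at least $(\rho+1)/2$. Hence there is a field $k_\infty\subset\M$, Galois over $K^+$, with
\[ G:=\Gal(k_\infty/K)=\Gamma\times\langle\tau\rangle\times Z,\]
where $\tau$ has order $p$, and $c$ inverts $\Gamma\times\langle\tau\rangle$ and centralizes $Z$. Let $k_n$ be the fixed field of $\Gamma^{p^n}$, and write $G_n:=\Gal(k_n/K)$ and $U_n:=U(k_n)$.

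Choose a basis $u_1,\dots,u_\rho$ of $U(K)$ with $cu_i=\epsilon_iu_i$, $\epsilon_i=\pm1$. Lift $u_i$ successively to norm compatible elements $u_{i,n}\in U_n$. Applying $(1+\epsilon_ic)/2$ at each step, we may assume $cu_{i,n}=\epsilon_iu_{i,n}$. By Lemma \ref{lem:units}(ii), the map
\[ U_n^*:=\Hom(U_n,\F_p)\longrightarrow\F_p[G_n]^\rho,\qquad \lambda\mapsto\Big(\sum_{g\in G_n}\lambda(gu_{i,n})\,g\Big)_{i=1}^\rho\]
is a $G$-isomorphism. It turns the restriction $U_{n+1}^*\to U_n^*$ into the natural projection. Consequently,
\[ \mathcal U:=\varprojlim U_n^*\]
is a free $\F_p[[G]]$-module with a basis $\mathbf e_1,\dots,\mathbf e_\rho$ such that $c\,\mathbf e_i=\epsilon_i\mathbf e_i$, and $\mathcal U\otimes_\Omega\Omega_n=U_n^*$.

\subsubsection{Primes with prescribed columns}

A prime $\fQ\nmid p$ of $k_\infty$ is \emph{split} if $\fQ\cap k_0$ splits completely in $k_\infty$ and has norm congruent to $1$ modulo $p$. We equip a split prime with a surjection $\log_\fQ$ from the multiplicative group of its residue field onto $\F_p$. This defines a functional on every $U_n$, and hence a vector $w(\fQ)\in\mathcal U$. Transporting $\log_\fQ$ by $g\in G$, we have $w(g\fQ)=gw(\fQ)$.

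\begin{lemma}\label{lem:cheb}
Let $\theta\in Z$, $l\in\Z$, and $\phi:=\theta\tau^lc$. Suppose that $w\in\mathcal U$ satisfies $\phi w=\epsilon w$ with $\epsilon=\pm1$. There are split primes $\fQ$, above infinitely many rational primes, such that
\[ w(\fQ)\equiv w\bmod\m^2,\qquad \theta w(\fQ)=w(\fQ),\]
and the stabilizer of $\fQ\cap k_0$ in $Z$ is $\langle\theta\rangle$.
\end{lemma}
\begin{proof}
The order $o$ of $\phi$ is $2$ or $2p$. Let $L':=k_1(\mu_p)$, and let $L''$ be obtained from $L'$ by adjoining the $p$-th roots of all $p$-units of $k_1$. Then $L''/K^+$ is Galois. Since $p\nmid[L':k_1]$, Kummer theory gives $D:=\Gal(L''/L')=\Hom(U_1,\mu_p)$. By Lemma \ref{lem:units}(i), $\phi|_{k_1}$ extends to an automorphism $\phi'$ of $L'$, again of order $o$, that raises $\mu_p$ to the power $\epsilon$. Fix an isomorphism $\mu_p\cong\F_p$. The image of $w$ in $U_1^*$ then becomes an element $\lambda\in D$ that is fixed by $\phi'$.

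For a lift $\tilde\phi$ of $\phi'$ to $L''$, the element $\tilde\phi^{\,o}\in D$ is also fixed by $\phi'$. Replacing $\tilde\phi$ by $\delta\tilde\phi$, with $\delta\in D$, adds to it the norm of $\delta$ under $\langle\phi'\rangle$. The module $D$ is free over $\F_p[\langle\theta\rangle]$, so every fixed element is a norm. We may therefore assume $\tilde\phi^{\,o}=\lambda$.

By the Chebotarev density theorem, infinitely many primes of $L''$ have Frobenius element $\tilde\phi$ over $K^+$. Over $k_1$, their Frobenius element is $\tilde\phi^{\,o}=\lambda$. So the primes of $k_1$ below them have norm congruent to $1$ modulo $p$, and their $p$-th power residue symbol on $U_1$ is $\lambda$. Let $\fQ$ be a prime of $k_\infty$ above one of these. Its decomposition group over $K^+$ is topologically generated by $\gamma\phi$ for some $\gamma\in\Gamma$, and $(\gamma\phi)^2=\theta^2$. This group is thus finite and contains $\theta$. It meets $\Gamma$ trivially, so $\fQ$ is split, and its image in $\Gal(k_0/K^+)$ is $\langle\phi\rangle$, which gives the stabilizer. Take $\log_\fQ$ to be the residue symbol. Then $w(\fQ)\equiv w$ modulo $(x_1^p,\dots,x_d^p)\subset\m^2$. Finally, $\theta$ acts trivially on any group of order $p$, so it fixes $\log_\fQ$.
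\end{proof}

\subsubsection{From ray class groups to class groups}

Let $T$ be a finite set of primes of $k_0$ with norms congruent to $1$ modulo $p$. Let $H_n$ be the maximal elementary abelian $p$-extension of $k_n$ unramified outside $T$. Since the class number of $k_n$ is prime to $p$,
\begin{equation}\label{eq:ray}
 B_n:=\Gal(H_n/k_n)\cong\coker\Big(\O_{k_n}^\times\longrightarrow\bigoplus_{\mathfrak q}\F_{\mathfrak q}^\times\otimes\F_p\Big),
\end{equation}
where $\mathfrak q$ runs over the primes of $k_n$ above $T$, and $\F_{\mathfrak q}$ is the residue field.

\begin{lemma}\label{lem:descent}
Let $r:=\dim B_0$. Suppose that there are linearly independent $\eta_1,\dots,\eta_r\in\O_{k_0}^\times\otimes\F_p$ such that, for every $n$, each $\eta_i$ is the norm of a unit $\eta_{i,n}$ of $k_n$ that is a $p$-th power modulo all primes above $T$. Then there is a cyclic extension $F/k_0$ of degree $p$, not contained in $k_\infty$, such that $Fk_\infty/k_0$ is totally ramified at $\p$ and the $p$-class group of $Fk_n$ is isomorphic to $B_n$ for all $n$.
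\end{lemma}
\begin{proof}
\emph{Auxiliary primes.} The fields $H_0(\mu_p)$ and $k_0(\mu_p,\eta_1^{1/p},\dots,\eta_r^{1/p})$ are linearly disjoint over $k_0(\mu_p)$, because $\Gal(k_0(\mu_p)/k_0)$ acts on their Galois groups by different characters. So there are primes $\fr_1,\dots,\fr_r\notin T$ of $k_0$, split in $k_0(\mu_p)$, whose Frobenius elements form a basis of $B_0$, and such that $\eta_j$ is a $p$-th power modulo $\fr_i$ exactly when $j\neq i$. Let $T':=T\cup\{\fr_1,\dots,\fr_r\}$.

Let $Q_n$ be the sum of the groups $\F_{\mathfrak q}^\times\otimes\F_p$ over the primes $\mathfrak q$ of $k_n$ above the $\fr_i$. The norm identifies its $\Gamma_n$-coinvariants with $Q_0$. By Nakayama's Lemma, the $\eta_{i,n}$ generate $Q_n$ over $\Omega_n$, and their components above $T$ are zero. By \eqref{eq:ray}, replacing $T$ by $T'$ does not change $H_n$.

\emph{The field $F$.} The characters of order dividing $p$ of the absolute Galois group of $k_0$ that are unramified outside $T'\cup\{\p\}$ correspond to those of $\O_\p^\times\times\prod_{\mathfrak q\in T'}\F_{\mathfrak q}^\times$ that are trivial on $\O_{k_0}^\times$. Fix a character of order $p$ on each $\F_{\mathfrak q}^\times$. By Lemma \ref{lem:units}(iii), the possible components on $\O_\p^\times$ form a nonempty affine space of dimension $2[k_0:\K]-([k_0:\K]-1)>d$. Choose one that does not come from a character of $\Gamma$, and let $F$ be the resulting field, with $C:=\Gal(F/k_0)=\langle\sigma\rangle$. Then $F\not\subset k_\infty$, and $F/k_0$ ramifies at every prime of $T'$. Every character of order $p$ of $\Gamma\times C$ ramifies at $\p$, so $\p$ is totally ramified in $Fk_\infty$.

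\emph{Genus theory.} Fix $n$. Let $\mathcal H$ be the Hilbert $p$-class field of $Fk_n$, and let $A:=\Gal(\mathcal H/Fk_n)$. An inertia group above $\p$ gives a splitting
\[ \Gal(\mathcal H/k_0)=A\rtimes(\Gamma_n\times C).\]
The largest subextension $H'$ of $\mathcal H/k_n$ unramified above $p$ thus has group $A/(\sigma-1)A$. Since the class number of $k_n$ is prime to $p$, this group is generated by its inertia groups above $T'$, which have order at most $p$. Hence $H'\subset H_n$. Conversely, the inertia groups above $T'$ in the elementary abelian extension $FH_n/k_n$ are cyclic and map onto $C$. So $FH_n/Fk_n$ is unramified, and $H'=H_n$. We have shown that $A/(\sigma-1)A=B_n$. The same reasoning over $k_0$ identifies the $(\Gamma_n\times C)$-coinvariants of $A$ with $B_0$.

\emph{The action of $C$.} It remains to prove $(\sigma-1)A=0$. At a prime of $\mathcal H$ above $\fr_i$, take a generator $a_i\sigma$ of the inertia group and a Frobenius element $b_ih_i$, where $a_i,b_i\in A$ and $h_i\in\Gamma_n\times C$. As $\fr_i$ is unramified in $H_n$, we have $a_i\in(\sigma-1)A$. The $b_i$ map to a basis of $B_0$, so they generate $A$ over the local ring $\Z_p[\Gamma_n\times C]$. Let $\mathfrak M$ be its maximal ideal. The commutator of $a_i\sigma$ and $b_ih_i$ lies both in $A$ and in the inertia group, and is therefore trivial. This means that
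\[ (\sigma-1)b_i=(h_i-1)a_i\in\mathfrak M(\sigma-1)A.\]
Nakayama's Lemma gives $(\sigma-1)A=0$.
\end{proof}

\subsubsection{Choosing the primes}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
The vectors $\tau^l\mathbf e_i$, for $0\leq l<p$ and $1\leq i\leq\rho$, form an $\Omega[Z]$-basis of $\mathcal U$. We identify $\Omega[Z]^2$ with the span of $\mathbf f_1:=\tau\mathbf e_1$ and $\mathbf f_2:=\tau\mathbf e_2$. Note that $\tau^{2l}c$ multiplies $\tau^l\mathbf e_i$ by $\epsilon_i$. We apply Lemma \ref{lem:cheb} to the following pairs $(w,\phi)$, using a new rational prime each time.
\begin{enumerate}
\item For each basis vector $w=\tau^l\mathbf e_i$ other than $\mathbf f_1,\mathbf f_2$, take $\phi=\tau^{2l}c$. Select all the $Z$-conjugates of the resulting prime.
\item For each $w=z_\beta\Phi_p(\theta_\beta)\mathbf f_i$, take $\phi=\theta_\beta\tau^2c$. Select the resulting prime $\fQ_{\beta,i}$.
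\item For each $v\in\mathcal V$, take $w=v+cv$ and $\phi=c$, and call the resulting prime $\fQ_v$. Select the primes $z\fQ_{v(j)}$, for $1\leq j\leq N$ and $z\in S_j$.
\end{enumerate}
The selected primes lie above distinct primes of $k_0$, which form our set $T$. Let $\mathcal W$ be the matrix over $\Omega$ whose columns are the vectors $w(\fQ)$ of the selected primes.

The vectors $w(\fQ)$ produced by Lemma \ref{lem:cheb} in item 1, together with $\mathbf f_1,\mathbf f_2$, form an $\Omega[Z]$-basis of $\mathcal U$. Let $\pi:\mathcal U\to\Omega[Z]^2$ be the associated projection. It is $\Omega[Z]$-linear, the columns from item 1 are an $\Omega$-basis of its kernel, and it agrees modulo $\m^2$ with the coordinate projection. The latter kills $cv$, which lies in the span of $\tau^{-1}\mathbf e_1$ and $\tau^{-1}\mathbf e_2$. Hence
\[ w_{\beta,i}:=\pi(w(\fQ_{\beta,i})),\qquad w_v:=\pi(w(\fQ_v))\]
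satisfy the assumptions of Proposition \ref{prop:exact}. Eliminating the columns from item 1 turns $\mathcal W$ into the matrix $W$ of that proposition. In particular, $\nul_n(\mathcal W)=\HK_Y(n)$.

The primes of $k_n$ above $T$ are the restrictions of the $\gamma\fQ$, with $\gamma\in\Gamma_n$ and $\fQ$ selected. By \eqref{eq:ray}, the dual of $B_n$ is therefore the preimage of the line $\F_p\nu$ under $\mathcal W:\Omega_n^T\to U_n^*$. The functional $\nu$ is fixed by $Z$, so it lies in $J^{p-1}U_n^*$. By Proposition \ref{prop:exact}(i), it is in the image of $\mathcal W$. Thus
\begin{equation}\label{eq:dimB}
 \dim B_n=1+\HK_Y(n),\qquad\text{and in particular}\quad \dim B_0\leq a+1.
\end{equation}

We finally check the assumption of Lemma \ref{lem:descent}. By Proposition \ref{prop:exact}(ii), some surjection $\mathcal U\to\Omega^{a+2}$ kills all the columns of $\mathcal W$. Reducing it to $\Omega_n$ and dualizing gives a free $\Omega_n$-submodule $U_n'\subset U_n$ of rank $a+2$. Its elements are $p$-th powers modulo every prime above $T$, and $U_0'\subset U_n'$. The $\Gamma_n$-invariants of a free module are norms, so every element of $U_0'$ is a norm from $U_n'$. The space $U_0'\cap\ker\nu$ has dimension at least $a+1$. Since $\nu$ commutes with norms, its elements and their preimages are represented by units.

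Lemma \ref{lem:descent} now provides a field $F$. By \eqref{eq:dimB}, the extension $Fk_\infty/F$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:surface}}

The notation of this subsection is independent of that of the previous one. Let $E$ be any elliptic curve over $\F_p$, with Weierstrass coordinate $x:E\to\mathbb P^1$, and let $S:=E\times E$. Define $\pi_1,\pi_2,\pi_3:S\to\mathbb P^1$ by sending $(P,Q)$ to $x(P)$, $x(Q)$ and $x(P+Q)$. Let $L_i:=\pi_i^*\O(1)$, and let $X_i,Y_i$ be the pullbacks of the homogeneous coordinates, so that $\pi_i=X_i/Y_i$.

Any two of the $\pi_i$ define a finite map of degree $4$ to $\mathbb P^1\times\mathbb P^1$. Hence $L_i^2=0$ and $L_iL_j=4$ for $i\neq j$, and
\[ D:=L_1+L_2,\qquad D':=L_1+L_3,\qquad H:=D+D'\]
are ample. We have $D^2=D'^2=8$, $DH=D'H=20$ and $H^2=40$.

We use the following facts about a line bundle $L$ on an abelian surface \cite[Section 16]{Mum}. Its Euler characteristic is $L^2/2$. If $L^2\neq0$, exactly one of its cohomology groups is nonzero, and if $L$ is ample this is $H^0$. In particular, $h^1(L)=\max\{0,-L^2/2\}$ whenever $L^2\neq0$.

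\begin{lemma}\label{lem:h1}
For $q\geq1$ and $j\in\Z$,
\[ h^1(jH-qD)=h^1(jH-qD')=4\max\{0,\,5j(q-j)-q^2\}.\]
These numbers vanish unless $0<j<q$, and their sum over $j$ is $4\Sigma(q)$.
\end{lemma}
\begin{proof}
Both bundles have self-intersection $8(5j^2-5jq+q^2)$, which is nonzero because $\sqrt5$ is irrational.
\end{proof}

Define the sections
\begin{gather*}
 g_1:=X_1X_3,\quad g_2:=Y_1Y_3\in H^0(D'),\qquad h:=X_1X_2\in H^0(D),\\
 f_1:=hg_1,\quad f_2:=hg_2,\quad f_3:=(X_1+Y_1)^2(X_2+Y_2)(X_3+Y_3)\in H^0(H).
\end{gather*}
For $q\geq1$, let $\mathcal B_q$ be the zero scheme of $g_1^q,g_2^q$, and let $\mathcal C_q$ be that of $h^q,f_3^q$. Both are finite, of lengths $8q^2$ and $20q^2$. At a point of $\mathcal B_q$, the triple $(\pi_1,\pi_2,\pi_3)$ is $(0,0,\infty)$ or $(\infty,0,0)$, so $f_3$ does not vanish there. For every $m\in\Z$, we have the Koszul sequences
\begin{gather}
 0\to\O((m-q)H-qD')\to\O((m-q)H)^2\to\mathcal I_{\mathcal B_q}(mH-qD)\to0,\label{eq:kB}\\
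 0\to\O((m-q)H-qD)\to\O(mH-qD)\oplus\O((m-q)H)\to\mathcal I_{\mathcal C_q}(mH)\to0.\label{eq:kC}
\end{gather}
For $m\geq2q$, all the line bundles in the first two terms are ample, so the third terms have no $H^1$. In particular, $H^0(3H)$ maps onto the sections of $3H$ over $\mathcal C_1$. We can therefore choose $f_4\in H^0(3H)$ with no zero on $\mathcal C_1$.

The sections $f_1,\dots,f_4$ have no common zero. Thus
\[ R:=\bigoplus_{m\geq0}H^0(mH)\]
is a finitely generated $\F_p[y_1,\dots,y_4]$-module, with $y_i$ acting as $f_i$.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Let $N$ be a finitely generated graded $R$-module with $\dim N_m=\ell$ for large $m$, and let $f\in R_e$ act bijectively in large degrees. Adding dimensions degree by degree gives
\begin{equation}\label{eq:count}
 \dim N/fN=e\ell+\dim\ker(f:N\to N).
\end{equation}
Let $q:=p^n$. We apply \eqref{eq:count} twice, using the homogeneous ideals
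\[ I:=(f_1^q,f_2^q,f_3^q),\qquad \mathfrak h:=\bigoplus_mh^qH^0(mH-qD),\qquad \tilde I:=\bigoplus_mH^0(\mathcal I_{\mathcal C_q}(mH)),\]
which satisfy $I\subset\mathfrak h+f_3^qR\subset\tilde I$.

First let $N:=\mathfrak h/(f_1^q,f_2^q)$. Dividing by $h^q$ and restricting to $\mathcal B_q$ gives a map
\[ N_m\longrightarrow H^0(\O_{\mathcal B_q}(mH-qD)).\]
By \eqref{eq:kB}, its kernel is that of $H^1((m-q)H-qD')\to H^1((m-q)H)^2$. By Lemma \ref{lem:h1}, the source vanishes unless $q<m<2q$, and in that range the target vanishes. These kernels thus form a submodule $N'$ of dimension $4\Sigma(q)$, concentrated in degrees $q<m<2q$. For $m\geq2q$, the displayed map is bijective. Now $f_3^q$ kills $N'$ for degree reasons, and it is injective on $N/N'$ because $f_3$ has no zero on $\mathcal B_q$. By \eqref{eq:count},
\[ \dim N/f_3^qN=8q^3+4\Sigma(q),\]
and $N/f_3^qN$ vanishes in degrees $m\geq3q$. The divisors of $h$ and $f_3$ have no common component, so $\mathfrak h\cap f_3^qR=f_3^q\mathfrak h$. Hence $(\mathfrak h+f_3^qR)/I\cong N/f_3^qN$.

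Next, by \eqref{eq:kC}, the part of degree $m$ of $\tilde I/(\mathfrak h+f_3^qR)$ is the kernel of
\[ H^1((m-q)H-qD)\longrightarrow H^1(mH-qD)\oplus H^1((m-q)H).\]
Again the source vanishes unless $q<m<2q$, and then the target vanishes. This quotient therefore has dimension $4\Sigma(q)$. Altogether, $\tilde I/I$ has dimension $8q^3+8\Sigma(q)$ and vanishes in degrees $m\geq3q$.

Finally, $f_4^q$ has degree $3q$, so it kills $\tilde I/I$. It is injective on $R/\tilde I$ because $f_4$ has no zero on $\mathcal C_q$. For large $m$, we have $\dim(R/I)_m=20q^2$. Applying \eqref{eq:count} to $R/I$, we obtain
\[ \HK_R(n)=3q\cdot20q^2+8q^3+8\Sigma(q)=68q^3+8\Sigma(q).\qedhere\]
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Linear recurrences}

Iwasawa's formula for $d=1$ implies that $e_n$ eventually satisfies a linear recurrence with constant coefficients. The same would follow for any $d$ from the polynomial formula in $p^n$ and $n$ proposed by Greenberg \cite[Section 7]{CM}. It would still follow if that formula were weakened to allow periodic coefficients, which the module-theoretic example in \cite[Section 7]{CM} requires, or further exponential terms. No formula of this kind holds in general.

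\begin{corollary}\label{cor:recurrence}
For every odd $p$ and every $d\geq4$, there is a $\Z_p^d$-extension of a number field for which $(e_n)$ does not eventually satisfy any linear recurrence with constant complex coefficients.
\end{corollary}
\begin{proof}
Take the extension of Corollary \ref{cor:main}. Given a recurrence, the series $P(z):=\sum_ne_np^{-(d-1)n}z^n$ would be a rational function. Its coefficients are rational, so it would lie in $\Q(z)$. They tend to $\alpha$, so $(1-z)P(z)\to\alpha$ as $z\to1^-$. This would force $\alpha\in\Q$.
\end{proof}

\subsection{Ranks of class groups}

Monsky \cite{Mo83b} also studies the $p$-ranks of the groups $A_n$, and expresses their leading term through a real constant defined as a Hilbert--Kunz limit. This constant can be irrational too, in each order of growth from $p^{3n}$ to $p^{(d-1)n}$.

\begin{corollary}\label{cor:ranks}
Let $p$ be odd and $3\leq\delta\leq d-1$. There is a $\Z_p^d$-extension of a number field with
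\[ \dim A_n/pA_n=\Big(68+\frac4{3\sqrt5}\Big)p^{\delta n}+O(p^{(\delta-1)n}).\]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:realize} to $R\otimes_{\F_p}\F_p[y_5,\dots,y_{\delta+1}]$, with the remaining variables acting as zero. Its Hilbert--Kunz function is $p^{(\delta-3)n}\HK_R(n)$, and the groups $A_n$ are elementary abelian.
\end{proof}

\section*{AI statement}

This paper was written by an AI system. Its proofs have not been refereed or checked by computer.

\end{document}
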